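\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The energy scaling law for a delaminating elastic film -- A network of blisters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a compressed F\"oppl -- von K\'arm\'an film of thickness $\sigma$ that can leave a flat substrate at a cost $\gamma$ per unit area. We prove that the minimum energy scales as $\min\{1,\sigma+(\sigma\gamma)^{2/3}\}$ for all values of the parameters. This settles a problem of Bourne, Conti and M\"uller, and shows that their upper bounds $(\sigma\gamma)^{2/5}$ and $\sigma^{1/2}\gamma^{5/8}$ are not optimal. The optimal scaling is attained by a graded network of straight blisters whose junctions are built from minimal ridges. For a fully clamped film, we also show that energy of order $(\sigma\gamma)^{2/3}\ll1$ forces the buckling to concentrate on a rectifiable set.
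\end{abstract}

\section{Introduction}\label{sec:intro}

A coat of paint or a deposited film that is too large for the surface beneath it lifts off and forms blisters. The blisters are often long and narrow, and they join into webs that enclose patches where the film is still attached \cite{GO}. Lifting off relieves the compression, but it bends the film and breaks the bond with the substrate. One would like to know which pattern makes the best compromise, and how much energy it stores.

When the debonded region is prescribed, the scaling is known. Ben Belgacem, Conti, DeSimone and M\"uller \cite{BCDM} and Jin and Sternberg \cite{JS} showed that the F\"oppl -- von K\'arm\'an (FvK) energy of a clamped blister is proportional to the rescaled thickness $\sigma$. Their test functions have folds that refine toward the boundary, in the manner of the branched twins of Kohn and M\"uller \cite{KM}.

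Bourne, Conti and M\"uller \cite{BCM} made the debonded region part of the unknown, by charging an energy $\gamma$ for each unit of its area. For a rectangular film clamped along one edge they proved, up to multiplicative constants, that the minimum energy $\mathcal E$ per unit area satisfies
\begin{equation}\label{eq:old}
\min\{1,\sigma+(\sigma\gamma)^{2/3}\}\;\lesssim\;\mathcal E\;\lesssim\;
\begin{cases}
1, & \gamma\ge\sigma^{-1},\\
(\sigma\gamma)^{2/5}, & \sigma^{-4/9}\le\gamma<\sigma^{-1},\\
\sigma^{1/2}\gamma^{5/8}, & \sigma^{4/5}\le\gamma<\sigma^{-4/9},\\
\sigma, & \gamma<\sigma^{4/5}.
\end{cases}
\end{equation}
The second upper bound comes from parallel tubes, and the third from tubes that branch. The two sides of \eqref{eq:old} agree when the bond is so strong that the film may as well stay flat, or so weak that it does not affect the scaling. They disagree throughout the range $\sigma^{4/5}\ll\gamma\ll\sigma^{-1}$. Finding matching bounds there is posed as an open problem in \cite[Remark 2.3]{BCM}, and we know of no later improvement.

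In this paper we solve the problem, by proving that
\[
\mathcal E\sim\min\{1,\sigma+(\sigma\gamma)^{2/3}\}.
\]
For $\gamma=1$, for instance, the upper bound drops from $\sigma^{1/2}$ to $\sigma^{2/3}$. The same law holds on every bounded Lipschitz domain that is clamped along its whole boundary.

Our tools come from the theory of crumpling. Lobkovsky \cite{Lob} found by asymptotic analysis that a ridge of length $L$ has width $\sigma^{1/3}L^{2/3}$ and energy $\sigma^{5/3}L^{1/3}$. Venkataramani \cite{V1} proved a lower bound of this order for a model \emph{minimal ridge}. His idea was to keep only two terms of the energy, the strain along the ridge and the curvature across it, and to compare them by applying the inequalities of Jensen and Poincar\'e on lines with clamped ends. We use this idea in both directions. In the upper bound we cancel the shear and the transverse strain exactly, so that these two terms are the ones that compete. In the lower bound we apply the line argument with the bonding energy included.

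Ridges that attain the $\sigma^{5/3}$ scaling were constructed by Venkataramani \cite{V2} and by Conti and Maggi \cite{CM}, and our smoothing of folds follows these papers. The construction closest to ours is due to Bedrossian and Kohn \cite{BK}. They studied a compliant substrate with a fixed debonded area fraction, and used minimal ridges to build a periodic lattice of crossing blisters. Here the debonded fraction tends to zero, and the pattern has to pass through many scales to meet a clamped edge. This calls for junctions of unequal blisters, and for blisters whose width varies along their length.

Section~\ref{sec:setup} introduces the energy and its rescalings. Section~\ref{sec:upper} contains the main result, the upper bound. In Sec.~\ref{sec:lower} we prove the lower bound for clamped Lipschitz domains and describe the limits of low energy states. Section~\ref{sec:discussion} discusses the results, and the appendix constructs a tiling that is used in the proof.

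\section{The elastic energy}\label{sec:setup}

The film occupies a bounded open set $\Omega\subset\R^2$. Its in-plane displacement is $u\in H^1(\Omega;\R^2)$, and its height above the substrate is $w\in H^2(\Omega)$, with $w\ge0$. The energy of \cite{BCM} is
\begin{equation}\label{eq:energy}
\I(u,w)=\int_\Omega|Du+Du^T+\nabla w\otimes\nabla w-\Id|^2\,dx
+\sigma^2\int_\Omega|D^2w|^2\,dx+\gamma\,|\{w>0\}|,
\end{equation}
where $0<\sigma<1$ and $\gamma\ge0$. The three terms are the stretching, bending and bonding energies. We consider two boundary conditions.
\begin{itemize}
\item[(R)] $\Omega=(0,1)\times(0,L)$ with $L\ge1$, and $u$, $w$, $\nabla w$ vanish on $\{0\}\times(0,L)$. The other sides are free. This is the problem of \cite{BCM}, with the shorter side as the unit of length.
\item[(C)] $\Omega$ is a bounded Lipschitz domain, $u\in H^1_0$ and $w\in H^2_0$.
\end{itemize}
For (R), Theorem 2.2 of \cite{BCM} states that there is a universal $c>0$ such that every admissible pair satisfies
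\begin{equation}\label{eq:BCMlower}
\I(u,w)\ge c\,L\min\{1,\sigma+(\sigma\gamma)^{2/3}\}.
\end{equation}

We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ if also $g\lesssim f$. The constants are universal in Sec.~\ref{sec:upper} and the appendix, and may depend on $\Omega$ in Sec.~\ref{sec:lower}. We set $\sym A=(A+A^T)/2$, $a\odot b=\sym(a\otimes b)$ and $d(x)=\dist(x,\R^2\setminus\Omega)$.

\subsection{Rescalings}

It is convenient to replace $u$ by $v=x-2u$. The strain in \eqref{eq:energy} becomes
\[
S(v,w)=\nabla w\otimes\nabla w-\sym Dv,
\]
and the clamping condition becomes $v=x$. A region where $w=0$ and $v$ equals a constant $p$ is a bonded patch that has expanded freely about the point $p$. It carries no energy.

The strain transforms simply under every affine change of variables. If $A$ is an invertible matrix, $\mu>0$ and $b,c\in\R^2$, then the pair
\begin{equation}\label{eq:rescale}
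\tilde v(x)=b+\mu^2A^Tv(A(x-c)),\qquad\tilde w(x)=\mu\,w(A(x-c))
\end{equation}
satisfies
\begin{equation}\label{eq:rescaled}
S(\tilde v,\tilde w)=\mu^2A^TS(v,w)A,\qquad D^2\tilde w=\mu A^T(D^2w)A,
\end{equation}
with the right hand sides evaluated at $A(x-c)$. We can therefore construct symmetric junctions of unit size, and obtain all the others from them.

\section{Upper bound}\label{sec:upper}

We prove the upper bound in a form that requires no regularity of the domain.

\begin{theorem}\label{thm:upper}
There is a universal constant $C$ with the following property. For every bounded open set $\Omega\subset\R^2$, every $\sigma\in(0,1)$ and every $\gamma\ge0$, there are smooth functions $u$ and $w\ge0$, compactly supported in $\Omega$, such that
\begin{equation}\label{eq:upper}
\I(u,w)\le C\int_\Omega\min\Big\{1,\Big(\frac{\sigma}{d(x)}\Big)^{6/5}+\Big(\frac{\sigma\gamma}{d(x)}\Big)^{2/3}\Big\}\,dx.
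\end{equation}
\end{theorem}

\begin{corollary}\label{cor:law}
For each of the boundary conditions \textup{(R)} and \textup{(C)}, and for all $\sigma\in(0,1)$ and $\gamma\ge0$,
\[
c\,|\Omega|\min\{1,\sigma+(\sigma\gamma)^{2/3}\}\le\inf\I\le C\,|\Omega|\min\{1,\sigma+(\sigma\gamma)^{2/3}\}.
\]
The positive constants $c,C$ are universal for \textup{(R)}, and depend only on $\Omega$ for \textup{(C)}.
\end{corollary}

\begin{remark}
The test functions vanish near all of $\partial\Omega$. Thus the three free sides in (R) bring no gain in the scaling.
\end{remark}

The plan is to divide the film into bonded patches, of size comparable to their distance from the boundary, with $v$ constant on each patch. If $v=p$ and $v=p'$ on two neighbouring patches, a straight blister perpendicular to $p-p'$ can join them without strain. The difficulty lies where the blisters meet. Narrow blisters are steep, and a naive interpolation at a junction costs as much as leaving the adjacent patches compressed. We will find a junction with sharp folds and no strain, and then open each fold into a ridge.

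We begin with a computation that serves both for ridges and for blisters of variable width. Fix a smooth even function $G$ such that
\[
G(z)\ge|z|,\qquad G(z)=|z|\ \text{ for }|z|\ge1,\qquad\int_{-1}^1G'^2\,dz=2.
\]
To obtain $G$, mollify $|z|$ with an even nonnegative kernel supported in $(-1,1)$. This gives the first two properties and an integral less than $2$. Then add the appropriate positive multiple of the kernel.

\begin{lemma}\label{lem:profile}
Either let $a=1$ and $g=G$, or let $a=1/2$ and let $g$ be a smooth even function supported in $[-1,1]$ with $\int g'^2=1$. Set
\[
F(z)=\int_0^zg'^2\,d\zeta,\qquad H(z)=\int_{-1}^z\big[2a\,gg'-\zeta g'^2-(2a-1)F\big]\,d\zeta.
\]
Let $(s,t)$ be Cartesian coordinates with unit vectors $e_s,e_t$. Let $\rho(s)>0$ be smooth, and suppose that $q=\rho'^2+\rho|\rho''|\lesssim1$. With $z=t/\rho(s)$, define
\[
w^\circ=\rho^ag(z),\qquad v^\circ=\rho^{2a-1}\big[F(z)\,e_t+\rho'H(z)\,e_s\big].
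\]
For $|t|\ge\rho$, the pair $(v^\circ,w^\circ)$ equals $(te_t,|t|)$ if $a=1$, and $(\frac12\operatorname{sign}(t)e_t,0)$ if $a=1/2$. For $|t|\le\rho$,
\begin{gather*}
|S(v^\circ,w^\circ)|\lesssim\rho^{2a-2}q,\\
|D^kw^\circ|\lesssim\rho^{a-k}\quad(k=0,1,2),\qquad|D^kv^\circ|\lesssim\rho^{2a-1-k}\quad(k=0,1).
\end{gather*}
\end{lemma}

\begin{proof}
For $|z|\ge1$ we have $F(z)=z$ in the first case and $F(z)=\frac12\operatorname{sign}z$ in the second. In both cases the integrand defining $H$ is odd and vanishes for $|\zeta|\ge1$. Hence $H=0$ for $|z|\ge1$, which gives the first assertion. Next,
\[
\partial_tw^\circ=\rho^{a-1}g',\qquad\partial_sw^\circ=\rho^{a-1}\rho'(ag-zg').
\]
The components of the strain are therefore
\begin{align*}
S_{tt}&=\rho^{2a-2}(g'^2-F')=0,\\
2S_{st}&=\rho^{2a-2}\rho'\big[2(ag-zg')g'-(2a-1)F+zF'-H'\big]=0,\\
S_{ss}&=\rho^{2a-2}\Big(\rho'^2\big[(ag-zg')^2-(2a-1)H+zH'\big]-\rho\rho''H\Big).
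\end{align*}
This proves the bound on $S$. The other bounds follow by differentiation, since $\rho'$ and $\rho\rho''$ are bounded.
\end{proof}

We now construct the junction with sharp folds. Let $K$ be an equilateral triangle or a square, with unit sides, centre $0$ and inradius $h$. Let $\nu_j$ and $\tau_j$ be the outer unit normal and a unit tangent of its $j$th side, and put $s_j=x\cdot\nu_j$, $t_j=x\cdot\tau_j$. The exterior of $K$ consists of the half strips $\{s_j>h,\ |t_j|\le\frac12\}$ and of one sector at each vertex.

\begin{lemma}\label{lem:sharp}
There is a continuous, piecewise affine pair $(V,W)$ on $\R^2$, with finitely many pieces, such that $W\ge0$ and $S(V,W)=0$ almost everywhere, and
\begin{itemize}
\item[(i)] on the $j$th half strip, $V=h\nu_j+t_j\tau_j$ and $W=\frac12-|t_j|$;
\item[(ii)] on the sector at a vertex $p$, $V=p$ and $W=0$.
\end{itemize}
\end{lemma}

\begin{proof}
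The formulae (i) and (ii) define a continuous pair with zero strain outside $K$, and $V=x$ on $\partial K$. On the triangle spanned by $0$ and the $j$th side, put
\[
\varphi(z)=h-z\cdot\nu_j,\qquad\psi(z)=\tfrac12-|z\cdot\tau_j|\ge0.
\]
By the reflection symmetries of $K$, these functions are continuous on $K$. Also $\varphi=0$ on $\partial K$. Choose a unit vector $\omega$ different from all the $\nu_j$, and let
\[
X(z)=z+\varphi(z)\omega,\qquad Y(z)=z-\varphi(z)\omega.
\]
The map $X$ fixes the ends of every chord of $K$ parallel to $\omega$, and moves the other points along that chord. Its derivative along the chord takes the values $1-\omega\cdot\nu_j>0$. So $X$ is a piecewise affine homeomorphism of $K$. Define
\[
V=Y\circ X^{-1},\qquad W=\psi\circ X^{-1}\qquad\text{on }K.
\]
These agree on $\partial K$ with the exterior values. On either half of the $j$th triangle,
\begin{align*}
DX^T\,(S(V,W)\circ X)\,DX&=\nabla\psi\otimes\nabla\psi-\sym(DX^TDY)\\
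&=\tau_j\otimes\tau_j-\sym\big[(\Id-\nu_j\otimes\omega)(\Id+\omega\otimes\nu_j)\big]\\
&=\tau_j\otimes\tau_j-\Id+\nu_j\otimes\nu_j=0.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The map $(\varphi,\psi)$ is the flat folding of $K$ known in origami as the rabbit ear, or for the square the waterbomb \cite{Lang}. Passing to the sum $X$ and the difference $Y$ is a form of the classical device that relates isometric pairs of surfaces to infinitesimal bendings \cite{Pog}.
\end{remark}

The next lemma replaces the folds by ridges. The width of a ridge grows as the $2/3$ power of the distance from its end, as it does for a minimal ridge. Let $\Sigma$ be the union of the rays $\{s\nu_j:s\ge0\}$.

\begin{lemma}\label{lem:junction}
There are a constant $R_0$ and a smooth even function $\Phi\ge0$, supported in $(-1,1)$ and with $\int\Phi'^2=1$, with the following property. For either choice of $K$ and every $R\ge R_0$, there is a smooth pair $(v,w)$ on $\R^2$ such that $w\ge0$, $|v|+|w|+|\nabla w|\lesssim1$, and
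\begin{itemize}
\item[(i)] if $\dist(x,\Sigma)\ge1$, then $w=0$ and $v$ is the vertex of $K$ that lies in the same component of $\R^2\setminus\Sigma$ as $x$;
\item[(ii)] if $|x|\ge R$, $s_j>0$ and $|t_j|\le1$, then $w=\Phi(t_j)$ and $v=h\nu_j+\tau_j\int_0^{t_j}\Phi'^2$;
\item[(iii)] $\displaystyle\int_{|x|<2R}|S(v,w)|^2\,dx\lesssim R^{-3}$ and $\displaystyle\int_{|x|<2R}|D^2w|^2\,dx\lesssim R$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the folds.} The pair $(V,W)$ is affine on the images under $X$ of the half triangles, on the two halves of each half strip, and on the sectors. We call the edges of this decomposition folds. Each fold is a segment or a ray, and lies within distance $1/2$ of $\Sigma$.

Along a fold $f$, use coordinates $(s,t)$ with $f\subset\{t=0\}$ and $s$ measured from an endpoint. Let $r(s)$ be the distance to the nearest endpoint of $f$. Fix $c_1\in(0,1/8)$, the same for both polygons, so small that the sets
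\[
N_f=\{(s,t):(s,0)\in f,\ |t|<c_1\min(r(s),1)\}
\]
are disjoint, and each lies in the union of the two pieces adjacent to its fold.

On $N_f$ we can write $W=\bar W+\alpha|t|$ and $V=\bar V+\beta|t|$, with $\bar W,\bar V$ affine, $\alpha\in\R$ and $\beta\in\R^2$. Let $p=\nabla\bar W$. The strain vanishes on both sides of $f$. Adding and subtracting these two conditions gives
\begin{equation}\label{eq:fold}
\sym D\bar V=p\otimes p+\alpha^2e_t\otimes e_t,\qquad\beta=2\alpha p.
\end{equation}

\emph{Step 2: the ridges.} Put $c_0=c_1/(2\max_{[-1,1]}G)$. Fix a smooth nondecreasing function $\theta$ on $(0,\infty)$ that equals $s^{2/3}$ for $s\le1/8$, is constant for $s\ge1/2$, and satisfies $\theta(s)\le\min(1,s^{2/3})$. Define
\[
\rho(s)=c_0\Big(\frac{s(l-s)}{lR}\Big)^{2/3}\ \text{ on a segment of length }l,\qquad
\rho(s)=c_0\,\theta(s/R)\ \text{ on a ray}.
\]
In this step and the next we work outside the discs of radius $2R^{-2}$ about the endpoints of the folds. The remaining points of $N_f$ have $r\ge R^{-2}$, and hence $(r/R)^{2/3}\le r$. For $R_0$ large it follows that
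\begin{equation}\label{eq:width}
\rho\le c_0\min(r,1),\qquad q\lesssim\frac{\rho^2}{r^2}\lesssim1,\qquad\rho\sim\Big(\frac rR\Big)^{2/3}\ \text{ if }r\le3R.
\end{equation}
Take $(v^\circ,w^\circ)$ from Lemma~\ref{lem:profile} with $a=1$, and define on $N_f$
\[
w=\bar W+\alpha w^\circ,\qquad v=\bar V+2\alpha w^\circ p+\alpha^2(v^\circ-te_t).
\]
This pair equals $(V,W)$ for $|t|\ge\rho$, so we can continue it smoothly by $(V,W)$ outside the sets $N_f$. By \eqref{eq:fold},
\[
S(v,w)=\alpha^2S(v^\circ,w^\circ).
\]
Lemma~\ref{lem:profile} and \eqref{eq:width} show that each ridge contributes to the two integrals in (iii) at most a constant times
\begin{equation}\label{eq:ridge}
\int\frac{\rho^5}{r^4}\,ds\lesssim R^{-10/3}\int_0^{3R}r^{-2/3}\,dr\lesssim R^{-3},
\qquad
\int\frac{ds}{\rho}\lesssim R^{2/3}\int_0^{3R}r^{-2/3}\,dr\lesssim R,
\end{equation}
respectively.

\emph{Step 3: the obstacle.} If $\alpha\ge0$, then $w\ge W\ge0$ because $G(z)\ge|z|$. Suppose $\alpha<0$, and put $t_1=c_1\min(r,1)$. Since $W(s,\pm t_1)\ge0$, we have $\bar W(s,\pm t_1)\ge|\alpha|t_1$. As $\bar W$ is affine, $\bar W(s,t)\ge|\alpha|t_1$ for all $|t|\le t_1$. For $|t|\le\rho$, our choice of $c_0$ now gives
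\[
w\ge|\alpha|\big(t_1-\rho\max\nolimits_{[-1,1]}G\big)\ge0.
\]

\emph{Step 4: the vertices.} Let $x_0$ be an endpoint of a fold. Choose a cutoff $0\le\chi\le1$ that vanishes for $|x-x_0|\le3R^{-2}$, equals $1$ for $|x-x_0|\ge4R^{-2}$, and satisfies $|D^k\chi|\lesssim R^{2k}$ for $k\le2$. Replace $(v,w)$ by
\[
\chi\,(v,w)+(1-\chi)\,(V(x_0),W(x_0)).
\]
For $R_0$ large, these modifications take place in disjoint discs of radius less than $1/2$. They preserve the sign of $w$, and the resulting pair is smooth on $\R^2$.

On the annulus where $\chi$ varies, the ridges have $\rho\sim R^{-2}$. So the pair from Step 2 differs there from $(V(x_0),W(x_0))$ by $O(R^{-2})$, has bounded gradient, and has $|D^2w|\lesssim R^2$. The modified pair therefore has bounded gradient and $|D^2w|\lesssim R^2$ on the disc. The disc contributes $O(R^{-4})$ and $O(1)$ to the two integrals. This proves (iii). Property (i) and the pointwise bounds are clear from the construction.

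\emph{Step 5: the arms.} In the region described in (ii), the only folds are the rays $t_j=0$ and $t_j=\pm\frac12$. For $R_0$ large their ridges have reached the constant width $\rho_\infty=c_0\theta(1)$. With $G_\infty(t)=\rho_\infty G(t/\rho_\infty)$, we obtain $w=\Phi(t_j)$, where
\[
\Phi(t)=\tfrac12G_\infty(t+\tfrac12)-G_\infty(t)+\tfrac12G_\infty(t-\tfrac12).
\]
This function is even, is supported in $(-1,1)$, and does not depend on $K$ or $R$. It is nonnegative by Step 3. On these ridges $\rho'=0$ and $p$ is parallel to $\tau_j$, so $v\cdot\nu_j=h$, and $v\cdot\tau_j$ is a function of $t_j$ alone. The strain is zero, so the derivative of this function is $\Phi'^2$. Its values at $t_j=\pm1$ are $\pm\frac12$. This yields $\int\Phi'^2=1$ and (ii).
\end{proof}

We also need a layout for the network. It is the dual graph of a graded tiling, whose properties are collected in the following lemma. The proof is in the appendix.

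\begin{lemma}\label{lem:tiling}
$\Omega$ has a locally finite, edge-to-edge tiling by closed squares and right isosceles triangles $T$, with diameters $\ell_T$ and distinct circumcentres $c_T$, such that:
\begin{itemize}
\item[(i)] $d/8\le\ell_T\le d$ on $T$.
\item[(ii)] Let $e$ be the common side of $T$ and $T'$. The \emph{link} $L_e=[c_T,c_{T'}]$ lies in $T\cup T'$ and on the perpendicular bisector of $e$. It has length $|e|/2$ or $|e|$, and it leaves $c_T$ in the direction of the outer normal of $T$ on $e$.
\item[(iii)] Two different links $L_e,L_{e'}$ either share an endpoint, where they make an angle of at least $\pi/2$, or are at distance $\gtrsim\max(|e|,|e'|)$.
\item[(iv)] On the complement of the links there is a locally constant map $P$, such that $P(x)$ is a vertex of a tile containing $x$. On either side of $L_e$, the value of $P$ is the endpoint of $e$ on that side.
\end{itemize}
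\end{lemma}

We place a junction at every point $c_T$ and a blister along every link. Up to a constant factor, the ratio of the width of a blister to its length $\ell$ will be
\begin{equation}\label{eq:kappa}
\kappa(\ell)=\min\Big\{1,\Big(\frac\sigma\ell\Big)^{2/5},\Big(\frac{\sigma^2}{\gamma\ell^2}\Big)^{1/3}\Big\},
\end{equation}
where the last entry is omitted if $\gamma=0$. We write $\kappa_T=\kappa(\ell_T)$. Tiles of comparable size have comparable values of $\kappa_T$.

\begin{lemma}\label{lem:network}
There is a smooth pair $(v,w)$ on $\Omega$, with $w\ge0$, such that on every tile $T$
\begin{equation}\label{eq:pointwise}
|v-x|\lesssim\ell_T,\qquad w\lesssim\kappa_T^{1/2}\ell_T,\qquad|\nabla w|\lesssim\kappa_T^{-1/2},
\end{equation}
and
\begin{equation}\label{eq:tile}
\int_T|S(v,w)|^2\lesssim\kappa_T^3\ell_T^2,\qquad\int_T|D^2w|^2\lesssim\kappa_T^{-2},\qquad|T\cap\{w>0\}|\lesssim\kappa_T\ell_T^2.
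\end{equation}
\end{lemma}

\begin{proof}
\emph{Junctions.} Write $T=b_T+B_TK$, where $K$ is the model polygon with the same number of sides, $|B_T|\sim\ell_T$ and $|B_T^{-1}|\sim\ell_T^{-1}$. For a small constant $c_2$, to be fixed below, put
\[
\mu_T^2=c_2\kappa_T\ell_T^2,\qquad A_T=\mu_T^{-2}B_T^T,\qquad R_T=R_0/\kappa_T.
\]
Take the pair from Lemma~\ref{lem:junction} with $R=R_T$, and transform it by \eqref{eq:rescale} with the parameters $A_T,\mu_T,b_T,c_T$. We use the result on the ellipse
\[
E_T=\{x:|A_T(x-c_T)|<2R_T\},
\]
whose axes are of order $c_2R_0\ell_T$. Let $E_T'$ be the concentric ellipse of half the size.

Let $e$ be the image of the $j$th side of $K$, with midpoint $m_e$. The $j$th ray of $\Sigma$ becomes the ray from $c_T$ in the direction $B_T^{-T}\nu_j$. This is an outer normal of $T$ on $e$, so the ray runs along $L_e$. Write $B_T\tau_j=|e|e_t$, and let $t=(x-c_T)\cdot e_t$ be the signed distance from the line containing $L_e$. Then
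\[
\tau_j\cdot A_T(x-c_T)=t/\rho_{T,e},\qquad\text{where }\rho_{T,e}=\mu_T^2/|e|\sim c_2\kappa_T\ell_T.
\]
By Lemma~\ref{lem:junction}(ii), on this arm and outside $E_T'$ the junction is given by
\begin{equation}\label{eq:arm}
w=(|e|\rho_{T,e})^{1/2}\,\Phi(t/\rho_{T,e}),\qquad v=m_e+|e|\,e_t\int_0^{t/\rho_{T,e}}\Phi'^2.
\end{equation}
These expressions do not change if $e_t$ is reversed.

\emph{Blisters.} Let $s\in[0,l]$ be arclength on $L_e$, from $c_T$ to $c_{T'}$. Choose a smooth monotone function $\rho(s)$ that equals $\rho_{T,e}$ for $s\le l/3$ and $\rho_{T',e}$ for $s\ge2l/3$. The two values are comparable, so we can arrange that $|\rho'|\lesssim\rho/l$ and $|\rho''|\lesssim\rho/l^2$. Take $(v^\circ,w^\circ)$ from Lemma~\ref{lem:profile} with $a=1/2$ and $g=\Phi$. On the strip $Z_e=\{0\le s\le l,\ |t|\le\rho(s)\}$, outside the ellipses, put
\begin{equation}\label{eq:blister}
w=|e|^{1/2}w^\circ,\qquad v=m_e+|e|v^\circ.
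\end{equation}
Outside all the ellipses and strips, put $(v,w)=(P,0)$.

\emph{Matching.} By Lemma~\ref{lem:tiling}(iii), two strips that end at $c_T$ can overlap only within a distance $O(c_2\kappa_T\ell_T)$ of $c_T$. We first enlarge $R_0$, independently of $c_2$, so that these overlaps and the short ends of the strips lie in $E_T'$. We then take $c_2$ small. By the same lemma, the ellipses are then disjoint, each meets only the strips that end at its centre, and it meets them only in the nearest third. Moreover, strips with no common end are disjoint, and all these sets lie in $\Omega$. From now on $R_0$ and $c_2$ are universal constants.

On $Z_e\cap(E_T\setminus E_T')$, the definitions \eqref{eq:arm} and \eqref{eq:blister} coincide. On the rest of $E_T\setminus E_T'$, the junction equals $(P,0)$, by Lemma~\ref{lem:junction}(i) and Lemma~\ref{lem:tiling}(iv). Near the long sides of $Z_e$, \eqref{eq:blister} gives $w=0$ and $v=m_e\pm\frac12|e|e_t$, which again is $(P,0)$. Hence $(v,w)$ is smooth.

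\emph{Estimates.} We drop the subscript $T$. On a junction, $\mu^2\sim\kappa\ell^2$, the singular values of $A$ are of order $(\kappa\ell)^{-1}$, and $R\sim\kappa^{-1}$. By \eqref{eq:rescaled} and Lemma~\ref{lem:junction},
\[
\int_E|S|^2\lesssim\kappa^{-2}(\kappa\ell)^2R^{-3}\sim\kappa^3\ell^2,\qquad
\int_E|D^2w|^2\lesssim\kappa^{-3}\ell^{-2}(\kappa\ell)^2R\sim\kappa^{-2},
\]
and the debonded area is $\lesssim(\kappa\ell)^2R\sim\kappa\ell^2$. A strip has area $\sim\kappa\ell^2$, and on it $\rho\sim\kappa\ell$ and $q\lesssim\kappa^2$. For \eqref{eq:blister}, Lemma~\ref{lem:profile} gives
\[
|S|^2\lesssim(\ell q/\rho)^2\lesssim\kappa^2,\qquad|D^2w|^2\lesssim\ell\rho^{-3}\sim\kappa^{-3}\ell^{-2},
\]
which leads to the same three bounds. The pointwise bounds in these two lemmas give \eqref{eq:pointwise}. Finally, by Lemma~\ref{lem:tiling}(i), each tile meets a bounded number of ellipses and strips, and they belong to tiles of comparable size.
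\end{proof}

It remains to attach the network to the boundary and to sum over the tiles.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\ell_0=\sigma(1+\gamma)$. Mollifying the indicator function of $\{d>2\ell_0\}$ gives a smooth function $0\le\chi\le1$ that vanishes on $\{d\le\ell_0\}$, equals $1$ on $\{d\ge3\ell_0\}$, and satisfies $|D^k\chi|\lesssim\ell_0^{-k}$ for $k\le2$. With $(v,w)$ from Lemma~\ref{lem:network}, set
\[
\hat v=\chi^2v+(1-\chi^2)x,\qquad\hat w=\chi w,\qquad\hat u=(x-\hat v)/2.
\]
Then $\hat u$ and $\hat w\ge0$ are smooth and compactly supported, and
\[
S(\hat v,\hat w)=\chi^2S(v,w)-(1-\chi^2)\Id+2\chi\nabla\chi\odot(w\nabla w-v+x)+w^2\nabla\chi\otimes\nabla\chi.
\]
A tile that meets the support of $\nabla\chi$ has $\ell_T\sim\ell_0$. By \eqref{eq:pointwise}, all the terms after the first are therefore bounded. Since $\sigma\le\ell_0$, on such a tile we also have
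\[
\sigma|D^2\hat w|\lesssim\sigma|D^2w|+|\nabla w|+1,\qquad
\int_T|\nabla w|^2\lesssim\kappa_T^{-1}|T\cap\{w>0\}|\lesssim|T|.
\]
Tiles that meet $\{d\le3\ell_0\}$ lie in $\{d\le6\ell_0\}$, and $\chi=0$ on tiles with $\ell_T<\ell_0/8$. Consequently, by \eqref{eq:tile},
\begin{equation}\label{eq:sum}
\I(\hat u,\hat w)\lesssim|\Omega\cap\{d\le6\ell_0\}|+\sum_{\ell_T\ge\ell_0/8}|T|\Big(\kappa_T^3+\frac{\sigma^2}{\kappa_T^2\ell_T^2}+\gamma\kappa_T\Big).
\end{equation}
The choice \eqref{eq:kappa} gives
\[
\kappa^3\le\Big(\frac\sigma\ell\Big)^{6/5},\qquad
\frac{\sigma^2}{\kappa^2\ell^2}\le\Big(\frac\sigma\ell\Big)^2+\Big(\frac\sigma\ell\Big)^{6/5}+\Big(\frac{\sigma\gamma}\ell\Big)^{2/3},\qquad
\gamma\kappa\le\Big(\frac{\sigma\gamma}\ell\Big)^{2/3}.
\]
For $\ell\ge\ell_0/8$, all these quantities are bounded and $(\sigma/\ell)^2\lesssim(\sigma/\ell)^{6/5}$. As $\ell_T\sim d$ on $T$, the sum in \eqref{eq:sum} is controlled by the integral in \eqref{eq:upper}. So is the first term, because the integrand in \eqref{eq:upper} is $\gtrsim1$ where $d\le6\ell_0$.
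\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
In both cases there are constants $\Lambda,D$ such that $d<D$ and $|\Omega\cap\{d<t\}|\le\Lambda t$ for all $t>0$. For (R) we can take $\Lambda=4L$ and $D=1$. The integrand in \eqref{eq:upper} is a nonincreasing function of $d$, so the integral is at most
\[
\Lambda\int_0^\infty\min\{1,(\sigma/t)^{6/5}\}\,dt+\Lambda\int_0^D(\sigma\gamma/t)^{2/3}\,dt
=\Lambda\big(6\sigma+3D^{1/3}(\sigma\gamma)^{2/3}\big).
\]
It is also at most $|\Omega|$. This proves the upper bound. The lower bound is \eqref{eq:BCMlower} for (R), and Theorem~\ref{thm:lower} below for (C).
\end{proof}

\begin{remark}
The ridge estimate \eqref{eq:ridge} is the source of the exponent $6/5$, and the proof needs this exponent to exceed $1$. With $R^{-2}$ in place of $R^{-3}$ in Lemma~\ref{lem:junction}, the same argument would give $\sigma\log(1/\sigma)$ in place of $\sigma$.
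\end{remark}

\section{Lower bound}\label{sec:lower}

Throughout this section we assume (C), and we extend $u$ and $w$ by zero. We write
\[
\eta=(\sigma\gamma)^{2/3},\qquad c_*=3\pi^{2/3},
\]
and $S$ denotes the strain in $\Omega$. The first theorem carries the known lower bounds \cite{BCDM,JS,BCM} over to Lipschitz domains. The second shows that a network is forced on every state with energy of order $\eta$.

\begin{theorem}\label{thm:lower}
Every admissible pair satisfies $\I(u,w)\gtrsim\min\{1,\sigma+\eta\}$.
\end{theorem}

\begin{theorem}\label{thm:limit}
Let $(\sigma_k,\gamma_k)$ be parameters with $0<\eta_k\to0$, and let $(u_k,w_k)$ be admissible pairs whose energies $\I_k$ satisfy $\sup_k\I_k/\eta_k<\infty$. There are a countably rectifiable set $J\subset\overline\Omega$, with unit normal $n$, and a function $m>0$ on $J$ such that, along a subsequence,
\[
\nabla w_k\otimes\nabla w_k\,dx\ \overset{*}{\rightharpoonup}\ m\,n\otimes n\,\mathcal H^1|_J
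\]
as measures on $\R^2$. Moreover $\int_Jm\,d\mathcal H^1=2|\Omega|$, and
\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty}\frac{\I_k}{\eta_k}\ge c_*\int_Jm^{1/3}\,d\mathcal H^1.
\end{equation}
\end{theorem}

Both proofs use the cost of a single blister on a line.

\begin{lemma}\label{lem:line}
Let $w\in H^2(\R)$ be nonnegative, let $I$ be a bounded component of $\{w>0\}$, and let $m=\int_Iw'^2$. Then
\[
\sigma^2\int_Iw''^2+\gamma|I|\ge c_*\eta\,m^{1/3}.
\]
\end{lemma}

\begin{proof}
Since $w$ is $C^1$ and nonnegative, both $w$ and $w'$ vanish at the ends of $I$. Thus $w'$ has mean zero on $I$ and equal end values, and the Poincar\'e -- Wirtinger inequality gives $\int_Iw''^2\ge4\pi^2m/|I|^2$. By the inequality of arithmetic and geometric means,
\[
\frac{4\pi^2\sigma^2m}{|I|^2}+\frac{\gamma|I|}2+\frac{\gamma|I|}2\ge3(\pi^2\sigma^2\gamma^2m)^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
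Consider a horizontal line that meets $\Omega$ in a set of length $l>0$, and let $m=\int(\partial_1w)^2dx_1$ on this line. For almost every such line, the clamping gives $\int\partial_1u_1\,dx_1=0$, so that $\int S_{11}\,dx_1=m-l$. As in \cite{V1}, Jensen's inequality bounds the stretching energy of the line from below by $(m-l)^2/l$. By Lemma~\ref{lem:line} and the subadditivity of the cube root, the total energy of the line is at least
\begin{equation}\label{eq:lineenergy}
\frac{(m-l)^2}{l}+c_*\eta\,m^{1/3}\ge\min\Big\{\frac l4,\ c_*\eta\Big(\frac l2\Big)^{1/3}\Big\}.
\end{equation}
Integrating over the lines, we get $\I\gtrsim\min\{1,\eta\}$.

It remains to show that $\I\gtrsim\sigma$. Since $\Omega$ is Lipschitz, there are $r_0,c>0$ such that every disc of radius $r\le r_0$ centred on $\partial\Omega$ contains one disc of radius $cr$ inside $\Omega$ and another outside $\Omega$. Take $r=r_0\sigma$, let $y$ be the centre of the inner disc, and put $B=B(y,3r)$. Choose smooth functions $0\le f_1,f_2\lesssim1$, radial about $y$ and each with integral $r^2$. We require that $f_1$ be supported in the inner disc, that $f_2$ be supported in $B$, and that $f_2\gtrsim1$ on $B(y,2r)$.

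Because $f_1-f_2$ has integral zero, there is a radial solution of $\Delta\phi=f_1-f_2$ supported in $B$, and $|D^2\phi|\lesssim1$. The matrix field $N=\operatorname{cof}D^2\phi$ is symmetric and divergence free, so $\int N:Du=0$. Therefore
\[
r^2\lesssim\int_{\R^2\setminus\Omega}f_2=\int_\Omega\operatorname{tr}N=\int_\Omega N:(\nabla w\otimes\nabla w-S)\lesssim\int_B|\nabla w|^2+\int_{B\cap\Omega}|S|.
\]
As $\nabla w=0$ on the outer disc, $\int_B|\nabla w|^2\lesssim r^2\int_B|D^2w|^2$. If $\I_B$ is the energy in $B\cap\Omega$, we conclude that $\sigma^2\lesssim\I_B+\sigma\I_B^{1/2}$, and hence $\I_B\gtrsim\sigma^2$. There are $\gtrsim1/\sigma$ disjoint discs of this kind along $\partial\Omega$. Adding their energies completes the proof.
\end{proof}

\begin{remark}
On the unit square $l=1$. Using $m^{1/3}\ge\min(m,1)$ on the left of \eqref{eq:lineenergy}, we get the explicit bound $\I\ge c_*\eta-c_*^2\eta^2/4$.
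\end{remark}

For the second theorem we use two facts about the space $BD$ of integrable vector fields whose symmetric gradient is a finite measure. First, a sequence with a common compact support, whose symmetric gradients are bounded in $L^1$, has a subsequence that converges in $L^1$ to an element of $BD$ \cite{Temam}. The second fact is the slicing theorem of \cite[Theorem 4.5 and Proposition 4.7]{ACD}. Let $u\in BD$, and suppose that for every unit vector $\xi$ the derivative of $u\cdot\xi$ has no Cantor part on almost every line parallel to $\xi$. Then
\[
\sym Du=\mathsf e\,dx+[u]\odot n\,\mathcal H^1|_J,
\]
where $J$ is the countably rectifiable jump set and $[u]$ is the jump. On almost every such line, the absolutely continuous part of the derivative of $u\cdot\xi$ is $\xi\cdot\mathsf e\,\xi$, and the jumps occur on $J$ and have size $|[u]\cdot\xi|$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
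Pass to a subsequence that attains the lower limit in \eqref{eq:liminf}. We have
\begin{equation}\label{eq:identity}
2\sym Du_k=1_\Omega(\Id+S_k)-\nabla w_k\otimes\nabla w_k,
\end{equation}
and $S_k\to0$ in $L^2$. Integrating the trace shows that $\int|\nabla w_k|^2\to2|\Omega|$. So we may assume that $u_k\to u\in BD$ in $L^1$, and that
\[
\nabla w_k\otimes\nabla w_k\,dx\overset{*}{\rightharpoonup}M=1_\Omega\Id\,dx-2\sym Du.
\]
The measure $M$ is positive semidefinite, and its trace has mass $2|\Omega|$. Let $\lambda_k$ be the energy density divided by $\eta_k$. We may also assume that $\lambda_k\,dx\overset{*}{\rightharpoonup}\lambda$, where $\lambda(\R^2)=\lim\I_k/\eta_k$. By Theorem~\ref{thm:lower}, $\sigma_k=O(\eta_k)$, and so
\[
\eta_k/\gamma_k=\sigma_k\eta_k^{-1/2}\to0.
\]

Fix a unit vector $\xi$, an open set $U$ and a number $\epsilon>0$. Along a further subsequence, $u_k\to u$ in $L^1$ on almost every line $\Gamma$ parallel to $\xi$. Put
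\[
Q(\Gamma)=\liminf_k\Big(\int_{\Gamma\cap U}\lambda_k+\epsilon\int_\Gamma\lambda_k\Big).
\]
By Fatou's lemma, the integral of $Q$ over the lines is at most $\lambda(\overline U)+\epsilon\lambda(\R^2)$. For almost every line, then, $Q(\Gamma)$ is finite. Fix such a line and a subsequence that attains $Q(\Gamma)$.

On $\Gamma$ the strain tends to zero in $L^2$, and the length of $\{w_k>0\}$ is $O(\eta_k/\gamma_k)$. Let $I_i^k$ be the components of this set, ordered so that the numbers $m_i^k=\int_{I_i^k}(\partial_\xi w_k)^2$ decrease, and pad the list with zeros if it is finite. By Lemma~\ref{lem:line}, $\sum_i(m_i^k)^{1/3}$ is bounded. Hence $m_i^k=O(i^{-3})$, uniformly in $k$. After a diagonal extraction, $m_i^k\to m_i$, and $I_i^k$ shrinks to a point $x_i$ whenever $m_i>0$. The uniform bound on the tails, together with \eqref{eq:identity}, gives
\begin{equation}\label{eq:atoms}
1_\Omega-2\partial_\xi(u\cdot\xi)=\sum_im_i\delta_{x_i}\quad\text{on }\Gamma.
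\end{equation}
Lemma~\ref{lem:line} also gives $Q(\Gamma)\ge c_*\sum_{x_i\in U}m_i^{1/3}$. This remains true if we combine the masses that sit at the same point.

By \eqref{eq:atoms}, the slicing theorem applies and $\mathsf e=\frac121_\Omega\Id$. Thus $M=-2[u]\odot n\,\mathcal H^1|_J$. A matrix $a\odot n$ is positive semidefinite only if $a$ is a nonnegative multiple of $n$. So $-2[u]=mn$ with $m>0$, and $M$ has the asserted form. The atoms in \eqref{eq:atoms} have size $m|n\cdot\xi|$. Integrating over the lines with the area formula, and letting $\epsilon\to0$, we obtain
\[
\lambda(\overline U)\ge c_*\int_{J\cap U}m^{1/3}|n\cdot\xi|^{4/3}\,d\mathcal H^1.
\]
Shrinking $U$ to an arbitrary compact set shows that $\lambda\ge c_*m^{1/3}|n\cdot\xi|^{4/3}\mathcal H^1|_J$ as measures. Now let $\xi$ run through a countable dense set of directions. It follows that the density of $\lambda$ with respect to $\mathcal H^1|_J$ is at least $c_*m^{1/3}$, which proves \eqref{eq:liminf}.
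\end{proof}

\section{Discussion}\label{sec:discussion}

Corollary~\ref{cor:law} replaces the four regimes in \eqref{eq:old} by three. The energy is of order $\sigma$ for $\gamma\le\sigma^{1/2}$, of order $(\sigma\gamma)^{2/3}$ for $\sigma^{1/2}\le\gamma\le\sigma^{-1}$, and of order one for larger $\gamma$. The exponents $4/5$ and $-4/9$ mark changes between particular test functions, and the scaling of the minimum does not change there.

In the middle regime our construction has patches of size $d$ at a distance $d$ from the boundary. Where the last entry in \eqref{eq:kappa} is the smallest, the blisters between them have
\[
\text{width}\sim\sigma^{2/3}\gamma^{-1/3}d^{1/3},\qquad\text{height}\sim\sigma^{1/3}\gamma^{-1/6}d^{2/3}.
\]
The tubes of \cite{BCM} are nearly parallel, and their spacing tends to zero with $\sigma$ and $\sigma\gamma$. Our blisters meet at finite angles, so their spacing can double over a distance comparable to itself. Theorem~\ref{thm:limit} shows that, for a clamped film, a coarse pattern cannot be avoided. The excess length must collect on curves, and it cannot spread over an area.

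These are statements about the functional \eqref{eq:energy}, which has two features that matter for applications. The bonded film is free to slide, so nothing limits the size of a patch. A substrate that resists sliding selects a smaller scale \cite{BK}, and we have not closed the gap between the bounds for that model. Also, the rescaled slopes in our blisters are of order $\kappa^{-1/2}$. The small slope approximation therefore requires the physical misfit strain to be small compared with $\kappa$.

We have not determined the multiplicative constant in the scaling law. For $\sigma^{1/2}\ll\gamma\ll\sigma^{-1}$, we expect that the right hand side of \eqref{eq:liminf} is the $\Gamma$-limit of $\I/\eta$. A proof along the lines of Sec.~\ref{sec:upper} would require the approximation of a general limit, which may have a dense set of blisters, by locally finite networks with nearly the same energy. We leave this question open.

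\appendix
\section*{Appendix}

Here we prove Lemma~\ref{lem:tiling}. The triangulation is the usual one for a balanced quadtree \cite{BEG}.

\begin{proof}
Consider the maximal closed dyadic squares $Q$ that satisfy $\diam Q\le\min_Qd$. They cover $\Omega$ and have disjoint interiors. Since the parent of $Q$ violates the condition,
\[
\diam Q\le d<4\diam Q\quad\text{on }Q.
\]
So the family is locally finite, and the sizes of two squares that touch differ by a factor of at most $2$. In particular, a corner of one square can lie inside a side of another only at the midpoint.

Join the centre of each $Q$ to all the corners of squares that lie on $\partial Q$. This gives an edge-to-edge tiling by right isosceles triangles. The hypotenuse of a triangle in $Q$ is a side of $Q$ or half a diagonal. Whenever two triangles have the same hypotenuse, merge them into a square. Merging does not change the diameter, and (i) follows.

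The point $c_T$ is the centre of $T$ if $T$ is a square, and the midpoint of the hypotenuse otherwise. For every side $e$ of $T$, it lies on the perpendicular bisector of $e$. Its distance from $e$ is $0$ if $e$ is a hypotenuse of $T$, and $|e|/2$ in all other cases. After the merging, no edge is the hypotenuse of both of its tiles. This proves (ii), and shows that the points $c_T$ are distinct.

The union of the links meets a tile $T$ in the segments that join $c_T$ to the midpoints of the sides. These segments cut $T$ into pieces, each of which contains exactly one vertex of $T$. Let $P$ equal that vertex on that piece. Each half of an edge is assigned to its own endpoint by both adjacent tiles. So $P$ is well defined and locally constant, and (iv) holds.

The same description shows that links meet only at common endpoints. The angles there are angles between outer normals of a tile, and so are at least $\pi/2$. Finally, let $L_e$ and $L_{e'}$ be disjoint, with $|e|\ge|e'|$. If their distance is at most $|e|/2$, then (i) shows that all the dyadic squares involved have size comparable to $|e|$. The endpoints of both links then lie on a dyadic lattice with spacing $\sim|e|$, inside a disc of radius $\lesssim|e|$. Up to translation and dilation there are only finitely many such pairs of disjoint segments. Their distance is therefore $\gtrsim|e|$, which proves (iii).
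\end{proof}

\end{document}
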